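\documentclass[10pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\lieg}{\mathfrak{g}}
\newcommand{\liea}{\mathfrak{a}}
\newcommand{\liei}{\mathfrak{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gads}{g_{\mathrm{AdS}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}

\title[Quasihomogeneous Lorentz metrics exist]{Quasihomogeneous three-dimensional real analytic Lorentz metrics exist and form a single family}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
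We show that a real analytic Lorentz metric on $\RR^3$ can be locally homogeneous on a dense open set without being locally homogeneous. The theorem of Dumitrescu and Melnick which asserts the contrary is therefore false as stated. We give a short proof of the corrected statement: up to homothety, the only exceptional germs are those of $dr^2+e^{2r}ds\,dt\pm t^me^{(m+4)r}dt^2$ at the origin, for integers $m\geq 1$.
\end{abstract}

\maketitle

\section{Introduction}

A pseudo-Riemannian metric is \emph{locally homogeneous at} a point $p$ if the Killing fields defined near $p$ span the tangent space at $p$. It is \emph{locally homogeneous} on an open set if this holds at each point of the set. A germ at $p$ is \emph{quasihomogeneous} if local homogeneity fails at $p$ but holds at points arbitrarily close to $p$.

Quasihomogeneous real analytic affine connections exist on surfaces, and the torsion free ones were classified by Dumitrescu and Guillot~\cite{DG}. For a real analytic Lorentz metric on a compact connected $3$-manifold, Dumitrescu~\cite{Dum} showed that local homogeneity spreads from any open set to the whole manifold. Frances~\cite{Fra} proved that a smooth Lorentz $3$-manifold is locally homogeneous when its local Killing algebra has dimension at least four on a dense open set.

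The main theorem of Dumitrescu and Melnick~\cite[Theorem 1]{DM} states that compactness can be dropped from~\cite{Dum}: a real analytic Lorentz metric on a connected open subset of $\RR^3$ which is locally homogeneous somewhere would be so everywhere. \emph{That statement is false, so it has no proof at full strength.}

\begin{theorem}\label{examples}
For every integer $m\geq 1$ and $\eps=\pm1$, the real analytic Lorentz metric
\[
g_{m,\eps}=dr^2+e^{2r}ds\,dt+\eps\, t^m e^{(m+4)r}dt^2
\]
on $\RR^3$ is locally homogeneous on $\{t\neq0\}$. Its tracefree Ricci tensor is
\[
-\tfrac12(m+2)(m+4)\,\eps\, t^m e^{(m+4)r}dt^2 .
\]
This tensor vanishes exactly on $\{t=0\}$, so $g_{m,\eps}$ is not locally homogeneous at the origin.
\end{theorem}

The step of~\cite{DM} which fails is identified in Remark~\ref{gap}. Our main result is that their statement has no other exceptions.

\begin{theorem}\label{main}
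Let $g$ be a real analytic Lorentz metric on a connected $3$-manifold $U$, locally homogeneous on some nonempty open subset, and let $p\in U$. Then either $g$ is locally homogeneous at $p$, or a positive constant multiple of the germ of $g$ at $p$ is isometric to the germ at the origin of $g_{m,\eps}$, for some integer $m\geq1$ and $\eps=\pm1$.
\end{theorem}

The Ricci operator of $g_{m,\eps}$ has the triple eigenvalue $-2$, and the eigenvalues of that of $g$ are constant by analyticity. The two theorems thus give the exact range of validity of~\cite[Theorem 1]{DM}.

\begin{corollary}
A metric $g$ as in Theorem~\ref{main} is locally homogeneous on all of $U$ if and only if its tracefree Ricci tensor vanishes everywhere or nowhere. This is always the case if the scalar curvature is nonnegative, or if the Ricci operator has at least two distinct complex eigenvalues.
\end{corollary}

The geometry behind the examples is known in physics. The region $\{t>0\}$ of $g_{m,-1}$ is locally the three-dimensional Schr\"odinger spacetime with dynamical exponent $(m+4)/2$. Blau, Hartong and Rollier~\cite[(3.31)]{BHR} extended such spacetimes across their horizon; see also Lei and Ross~\cite[Section 2]{LR}. For even $m$, their extension is $g_{m,-1}$ in other coordinates. To our knowledge, the conflict with~\cite{DM} has not been pointed out, and Theorem~\ref{main} is new.

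The proof of Theorem~\ref{main} begins as in~\cite{Dum,DM}, with a bound on the isotropy and the volume of three Killing fields. We then restrict the metric to Milnor's unimodular kernel~\cite{Mil} of the Killing algebra. This yields a symmetric $2\times2$ matrix which is a polynomial in one variable with at most three terms, and the classification is read off from it. We quote the extension theorem for analytic Killing fields and standard facts on spaces of constant curvature. We do not need Singer's theorem, the Kostant--Rosenlicht theorem, Cartan connections, or any classification of left-invariant metrics, all of which appear in~\cite{DM}.

The problem comes from Gromov's theorem~\cite{Gro} that a rigid geometric structure of algebraic type whose automorphisms have a dense orbit is locally homogeneous on a dense open set. For closed Lorentz $3$-manifolds, Frances~\cite{Fra} showed that this set is the whole manifold. For even $m\geq2$, the extension of $g_{m,\eps}$ to $SL(2,\RR)$ given below has an isometry group with a dense orbit, so his compactness assumption is necessary. Theorem~\ref{examples} also gives a negative answer to~\cite[Question 1]{DM}, on smooth metrics. It is consistent with~\cite{Dum,Fra}, since the examples are noncompact and have a three-dimensional Killing algebra.

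Section~\ref{sec.examples} proves Theorem~\ref{examples}. In Section~\ref{sec.killing} we study the Killing algebra of a quasihomogeneous germ and find two cases, which correspond to semisimple and unipotent isotropy. The first is ruled out in Section~\ref{sec.ss}. The second leads to the metrics $g_{m,\eps}$ in Section~\ref{sec.unip}.

Our arguments do not address the following compact version of the smooth problem.

\begin{question}
Can a smooth Lorentz metric on a closed $3$-manifold be locally homogeneous on a dense open set, but not everywhere?
\end{question}

\section{Quasihomogeneous Lorentz metrics on $SL(2,\RR)$}\label{sec.examples}

Lorentz metrics have signature $(-,+,+)$, and $du\,dv=\frac12(du\otimes dv+dv\otimes du)$. On
\[
SL(2,\RR)=\left\{\begin{pmatrix}x&y\\ w&z\end{pmatrix} : xz-yw=1\right\}
\]
consider the anti-de Sitter metric $\gads=dy\,dw-dx\,dz$, which is bi-invariant and of curvature $-1$. The form $\theta=w\,dx-x\,dw$ is left-invariant and vanishes nowhere. For integers $m\geq0$, put
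\[
g_{m,\eps}=\gads+\eps\,w^m\theta^2 .
\]
The open set $\{x>0\}$ is parametrized by $x=e^r$, $y=se^r$, $w=te^r$, with the origin corresponding to the identity matrix. There $\gads=dr^2+e^{2r}ds\,dt$ and $\theta=-e^{2r}dt$, so we recover the formula of Theorem~\ref{examples}.

On $\{w\neq0\}$ we use instead the coordinates $w$, $u=x/w$ and $v=z/w$. Then $y=uvw-1/w$, so that $\gads=dw^2/w^2-w^2du\,dv$ and $\theta=w^2du$. Thus $g_{m,\eps}$ reads
\begin{equation}\label{model}
\frac{dw^2}{w^2}-w^2du\,dv+\eps\,w^{m+4}du^2 .
\end{equation}
The form $\theta$ is $\gads$-isotropic on $\{w\neq0\}$, hence everywhere. Adding a multiple of $\theta^2$ to $\gads$ therefore changes neither its determinant nor its signature, and $g_{m,\eps}$ is a real analytic Lorentz metric on all of $SL(2,\RR)$.

\begin{lemma}\label{orbits}
The isometries of $g_{m,\eps}$ which preserve $\{w>0\}$ act transitively on each of the sets $\{w>0\}$, $\{w<0\}$ and $\{w=0\}$. The metric is locally homogeneous on the first two.
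\end{lemma}

\begin{proof}
For $a,b\in\RR$ and $\lambda>0$, consider the maps sending $(x,y,w,z)$ to
\begin{gather*}
(x+aw,\ y+az,\ w,\ z),\qquad (x,\ y+bx,\ w,\ z+bw),\\
(\lambda^{m+2}x,\ \lambda^{2}y,\ \lambda^{-2}w,\ \lambda^{-m-2}z),\qquad (-x,\ y,\ w,\ -z).
\end{gather*}
They are linear and preserve $xz-yw$ and $w^m\theta^2$, so they are isometries. The first three families generate the connected group
\begin{equation}\label{group}
(w,u,v)\mapsto(\lambda^{-2}w,\ \lambda^{m+4}u+a,\ \lambda^{-m}v+b),
\end{equation}
which is simply transitive on $\{w>0\}$ and on $\{w<0\}$. At a point of $\{w=0\}$ we have $x\neq0$. The last two maps bring $x$ to $1$, and then the second brings $y$ to $0$.
\end{proof}

\begin{lemma}\label{ricci}
For any real $m$, the metric $g$ given by \eqref{model} on $\{w>0\}$ satisfies
\[
\Ric+2g=-\tfrac12(m+2)(m+4)\,\eps\,w^{m+4}du^2 ,
\]
and the endomorphism associated to this tensor has square zero.
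\end{lemma}

\begin{proof}
With $w=e^\rho$, write $g=d\rho^2+G$, where $G$ is a form in $du,dv$ with coefficients depending only on $\rho$. Let $B=\frac12G^{-1}\dot G$ be the shape operator of the flat levels of $\rho$. By the Gauss, Codazzi and Riccati equations, the Ricci operator of such a metric multiplies $\partial_\rho$ by $-\tr(\dot B+B^2)$ and equals $-\dot B-(\tr B)B$ on $\partial_\rho^\perp$.

The endomorphism associated to $\eps w^{m+4}du^2$ is $N=-2\eps e^{(m+2)\rho}du\otimes\partial_v$. It satisfies $N^2=0$ and $\dot N=(m+2)N$, and $B=I+\frac12(m+2)N$. The two expressions above are therefore $-2$ and $-2I-\frac12(m+2)(m+4)N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{examples}]
Local homogeneity on $\{t\neq0\}$ is given by Lemma~\ref{orbits}. By Lemma~\ref{ricci} and analyticity, the tracefree Ricci tensor is $-\frac12(m+2)(m+4)\,\eps\,w^m\theta^2$ on all of $SL(2,\RR)$, which is the stated formula. Every local Killing field preserves its zero set, and so is tangent to $\{t=0\}$.
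\end{proof}

As a direct check, the fields
\[
\partial_s,\qquad t\,\partial_r+e^{-2r}\partial_s-t^2\partial_t,\qquad (m+2)\partial_r-ms\,\partial_s-(m+4)t\,\partial_t
\]
preserve $g_{m,\eps}$, and their determinant is $2t^2$.

The germ at the origin determines $m$, as the order of vanishing of the tracefree Ricci tensor. For even $m$, the sign of this tensor determines $\eps$. For odd $m$, the map $(r,s,t)\mapsto(r,-s,-t)$ exchanges the two signs.

\begin{remark}\label{gap}
Both treatments of unipotent isotropy in~\cite{DM} (the proof of Proposition 14(i), and the last paragraph of Section 5) rest on the following assertion, deduced there from~\cite{CK}. If a left-invariant Lorentz metric on a nonunimodular three-dimensional Lie group has a nonzero triple Ricci eigenvalue, then it is locally symmetric.

The metric \eqref{model} on $\{w>0\}$, with $m\geq1$, contradicts this. The group \eqref{group} is nonunimodular and simply transitive, and the triple eigenvalue is $-2$. If the tracefree Ricci tensor were parallel on $\{w>0\}$, it would be parallel on $SL(2,\RR)$ and could not vanish on $\{w=0\}$. We have not determined whether the discrepancy lies in~\cite{CK} or in its application.
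\end{remark}

\section{Killing Lie Algebra. Gram Form}\label{sec.killing}

We turn to Theorem~\ref{main}. Passing to the universal cover, assume that $U$ is simply connected, and let $\lieg$ be its Lie algebra of Killing fields. We use the theorem of Nomizu~\cite{Nom}, as generalized by Amores~\cite{Amo} (see also~\cite{Gro}): \emph{on a simply connected real analytic pseudo-Riemannian manifold, a Killing field defined on a connected open subset extends uniquely to a global analytic Killing field.}

Three suitable elements of $\lieg$ are thus independent at some point, and so, by analyticity, on a dense open set. We may shrink $U$ to any connected neighborhood of $p$ without changing $\lieg$. For the rest of the paper, \emph{we assume that $g$ is not locally homogeneous at $p$}. This means that $\lieg(p)=\{K(p):K\in\lieg\}$ is a proper subspace of $T_pU$.

Let $\liei$ be the subalgebra of fields vanishing at $p$. For $0\neq Y\in\liei$, the endomorphism $A=(\nabla Y)_p$ is nonzero and skew-symmetric, hence of rank two, and
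\begin{equation}\label{bracket}
[K,Y](p)=A\,K(p)\qquad\text{for all }K\in\lieg .
\end{equation}

\begin{lemma}[compare \cite{Dum}, Lemme 2.1 and Proposition 3.1]\label{dim}
We have $\dim\lieg=3$, $\dim\liei=1$ and $\dim\lieg(p)=2$.
\end{lemma}

\begin{proof}
In exponential coordinates at $p$, the algebra $\liei$ consists of the elements of $\mathfrak{so}(T_pU)\cong\mathfrak{sl}(2,\RR)$ which annihilate every homogeneous term of the Taylor series of $g$. Suppose that $\dim\liei\geq2$, so that $\liei$ contains a Borel subalgebra. In a finite-dimensional representation, a vector annihilated by a Borel subalgebra is a highest weight vector of weight zero, and so is invariant. Hence $\liei=\mathfrak{so}(T_pU)$.

By \eqref{bracket}, the proper subspace $\lieg(p)$ is then $\mathfrak{so}(T_pU)$-invariant, so it is zero. Now $\lieg=\liei$ preserves the function $\exp_p\xi\mapsto g_p(\xi,\xi)$ and is transitive nowhere near $p$, a contradiction. Therefore $3\leq\dim\lieg=\dim\liei+\dim\lieg(p)\leq1+2$.
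\end{proof}

\begin{lemma}\label{structure}
After shrinking $U$, there are an analytic coordinate function $w$ with $w(p)=0$, and a decomposition $\lieg=\liea\oplus\RR Z$ with $\liea$ an abelian ideal, such that:
\begin{enumerate}[(i)]
\item $\liea$ annihilates $w$, while $Zw=w$, and $\lieg$ is transitive where $w\neq0$;
\item the trace $k$ of $D=\ad Z|_{\liea}$ is $1$ if $\liei\not\subset\liea$, and $2$ if $\liei\subset\liea$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $f$ be the function obtained by evaluating the volume form $\vol$ of $g$ on a basis of $\lieg$. It is analytic, vanishes at $p$, and is not identically zero. Since Killing fields preserve $\vol$,
\[
Kf=\tau(K)f\quad\text{for }K\in\lieg,\qquad\text{where }\tau(K)=\tr\ad K .
\]
So their flows multiply $f$ by constants, and $f$ has a constant order of vanishing $k\geq1$ along the local orbit of $p$. This orbit is an analytic surface by Lemma~\ref{dim}. Hence $f$ is the $k$th power of a defining function of this surface, times a function which is nonzero at $p$. Extracting a root, we get $f=\pm w^k$ with $dw\neq0$, and then $Kw=\tau(K)w/k$. We take for $U$ a coordinate cube having $w$ as one of its coordinates.

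As $\lieg$ is transitive where $w\neq0$, the form $\tau$ is nonzero. Its kernel $\liea$ is two-dimensional and contains $[\lieg,\lieg]$. For $K\in\liea$ we thus have $\tr(\ad K|_\liea)=\tau(K)=0$, which in dimension two forces $\liea$ to be abelian. Choose $Z$ with $\tau(Z)=k$. Then $Zw=w$ and $\tr D=k$.

(ii) For any basis $X,Y$ of $\liea$ there is a constant $c\neq0$ with
\[
\vol(X,Y,\cdot)=c\,w^{k-1}dw ,
\]
as one sees by evaluating on $X,Y,Z$. So $k=1$ exactly when $X(p)$ and $Y(p)$ are independent, that is, when $\liei\not\subset\liea$. Otherwise take $Y\in\liei$, so that $X(p)\neq0$. The derivative of the left side in a direction $\xi\in T_pU$ is $\vol(X(p),A\xi,\cdot)$. It is nonzero for some $\xi$, because $A$ has rank two. Hence $k=2$.
\end{proof}

The \emph{Gram form} is the function $G$ on $U$, with values in the symmetric bilinear forms on $\liea$, defined by $G(a,b)=g(a,b)$. For $K\in\lieg$,
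\[
K\cdot G(a,b)=G([K,a],b)+G(a,[K,b]).
\]
Taking $K\in\liea$ shows that $G$ depends only on $w$, since $\liea$ spans $\ker dw$ where $w\neq0$. Expand $G=\sum_{j\geq0}w^jG_j$, with constant forms $G_j$. Taking $K=Z$ gives
\begin{equation}\label{weights}
j\,G_j(a,b)=G_j(Da,b)+G_j(a,Db).
\end{equation}
If $\alpha,\beta$ are the complex eigenvalues of $D$, the operator on symmetric forms defined by the right side has eigenvalues $2\alpha$, $\alpha+\beta=k$ and $2\beta$. The next lemma is therefore immediate from \eqref{weights}.

\begin{lemma}\label{gram}
If $G_j\neq0$, then $j\in\{2\alpha,k,2\beta\}$. The kernel of each $G_j$ is $D$-invariant.
\end{lemma}

\section{Semisimple isotropy does not occur}\label{sec.ss}

This case is treated in~\cite[Section 3]{DM} by finding normal forms and solving the Killing equations. We use instead the classical lifting of Killing fields from the quotient by a Killing field of constant norm.

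\begin{proposition}\label{ss}
The case $k=1$ is impossible.
\end{proposition}

\begin{proof}
If $k=1$, then $G_0$ is the restriction of $g_p$ to the plane $\liea(p)$. It is nonzero, since a Lorentz form has no totally isotropic plane. By Lemma~\ref{gram}, the eigenvalues of $D$ are $0$ and $1$. (In particular, the isotropy is semisimple.) Choose a basis of $\liea$ with $DX=0$ and $DH=H$. Then $X$ is central in $\lieg$. By \eqref{weights}, $G_0(X,H)=G_0(H,H)=0$, and $G_j(X,X)=0$ for $j\geq1$. So $g(X,X)=G_0(X,X)$ is a nonzero constant $c$.

Let $\pi:U\to\Sigma$ be the local quotient by the flow of $X$, with $\Sigma$ a disk, and let $\eta=g(X,\cdot)$. As $\iota_Xd\eta=L_X\eta-dc=0$, there are a nondegenerate metric $\bar g$ and a $2$-form $\omega$ on $\Sigma$ such that
\[
g=\pi^*\bar g+\eta^2/c,\qquad d\eta=\pi^*\omega .
\]
Since $X$ is central, $\lieg$ acts on $\Sigma$ preserving $\bar g$ and $\omega$, and it spans the tangent spaces on a dense open set. Hence $\bar g$ has constant curvature, and $\omega$ is a constant multiple of its area form.

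The Killing fields of $\bar g$ thus span $T_{\pi(p)}\Sigma$, and all of them preserve $\omega$. Given such a field $\bar K$, write $\iota_{\bar K}\omega=-d\psi$, and let $K$ be the lift of $\bar K$ with $\eta(K)=\psi\circ\pi$. Then $L_K\pi^*\bar g=0$ and $L_K\eta=\iota_Kd\eta+d(\eta(K))=0$, so $K$ is Killing. These lifts and $X$ span $T_pU$, contrary to our assumption.
\end{proof}

\section{Quasihomogeneous Lorentz metrics with unipotent isotropy}\label{sec.unip}

We now know that $k=2$, so a generator $Y$ of $\liei$ lies in $\liea$. As before, let $A=(\nabla Y)_p$.

\begin{lemma}\label{twoterms}
\ \
\begin{enumerate}[(i)]
\item Either $G=w^2G_2$, or, in suitable linear coordinates $u,v$ on $\liea$,
\[
G=b\,w^2du\,dv+c\,w^ndu^2,\qquad b,c\in\RR,\quad c\neq0,\quad n\geq3\text{ an integer}.
\]
\item In both cases $G_2$ is nondegenerate.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $\liea$ is abelian, \eqref{bracket} shows that the line $\liea(p)$ is the kernel of $A$. It does not contain $Z(p)$, because $\dim\lieg(p)=2$. So $X=DY$ satisfies $X(p)=AZ(p)\neq0$, and $X,Y$ is a basis of $\liea$. By skew-symmetry, the image of $A$ is orthogonal to its kernel $\liea(p)$. This has two consequences.

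First, $X(p)$ is isotropic, so $G_0=0$. (In particular, the isotropy is unipotent.) Second, for $a\in\liea$ the differential of $g(Y,a)$ at $p$ is $g(A\,\cdot\,,a(p))=0$, so $Y\in\ker G_1$. By Lemma~\ref{gram}, also $X=DY\in\ker G_1$, and $G_1=0$.

Since $2\alpha+2\beta=4$, Lemma~\ref{gram} allows at most one index $n\geq3$ with $G_n\neq0$. If there is one, $D$ has the distinct real eigenvalues $n/2$ and $2-n/2$. In the coordinates of an eigenbasis, the forms $du^2$, $du\,dv$, $dv^2$ satisfy \eqref{weights} with $j=n$, $2$, $4-n$ respectively. This gives the formula.

(ii) Otherwise (i) shows that $G=F(w)du^2$ in suitable linear coordinates on $\liea$. Near a point where $w\neq0$, the flows of $\liea$, applied to a curve transverse to the levels of $w$, give coordinates $(w,u,v)$ in which $\liea$ is spanned by $\partial_u$ and $\partial_v$. Then
\[
g=F\,du^2+2(P\,du+Q\,dv+R\,dw)\,dw ,
\]
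with coefficients depending only on $w$ and determinant $-FQ^2\neq0$. For the field $K=\phi(w)\partial_u+(u+\psi(w))\partial_v$ we find
\[
L_Kg=2(F\phi'+Q)\,du\,dw+2(P\phi'+Q\psi')\,dw^2 .
\]
So $\phi$ and $\psi$ can be chosen to make $K$ Killing, and $K$ then extends to an element of $\lieg$. It annihilates $w$ but is not in $\liea$, which contradicts Lemma~\ref{structure}(i).
\end{proof}

\begin{proposition}\label{normalform}
After multiplication by a positive constant, $g$ is given by \eqref{model} in coordinates $(w,u,v)$ on some connected open subset $V$ of $\{w>0\}$, for an integer $m\geq-1$ and $\eps=\pm1$.
\end{proposition}

\begin{proof}
Fix $q\in U$ with $w(q)>0$. The plane $\liea(q)$ is nondegenerate by Lemma~\ref{twoterms}. Adding to $Z$ an element of $\liea$, which changes neither $D$ nor $Zw$, we may assume that $Z(q)\perp\liea(q)$. The flow of $Z$ preserves $g$, $Z$ and $\liea$. So, along the integral curve of $Z$ through $q$, the field $Z$ stays orthogonal to $\liea$, and $g(Z,Z)$ is a constant $\ell\neq0$.

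Apply the flows of $\liea$ to this curve to obtain coordinates $(w,u,v)$. The coefficients of $g$ depend only on $w$, and $Z=w\partial_w$ along the curve. Therefore
\[
g=\ell\,\frac{dw^2}{w^2}+G .
\]
If $G=w^2G_2$, the substitution $\sigma=1/w$ gives the half-space metric $(\ell\,d\sigma^2+G_2)/\sigma^2$, which has constant curvature. By analyticity, $g$ would have constant curvature on $U$ and be locally homogeneous at $p$.

Hence $G=b\,w^2du\,dv+c\,w^ndu^2$ with $bc\neq0$. This form is indefinite, so $\ell>0$. Dividing $g$ by $\ell$ and rescaling $u$ and $v$ gives \eqref{model}, with $m=n-4$.
\end{proof}

It remains to carry this normal form from $V$ to $p$. We use the developing map (see~\cite[Chapter 2]{Wolf}): \emph{if $M$ is a simply connected Lorentz $3$-manifold of constant curvature $-1$, every isometric embedding of a connected open subset of $M$ into $(SL(2,\RR),\gads)$ extends to a local isometry defined on $M$.} Such a map commutes with exponential maps, so it is analytic when the metric is.

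\begin{proof}[Proof of Theorem~\ref{main}]
With $g$, $m$, $\eps$ and $V$ as in Proposition~\ref{normalform}, define on all of $U$ the analytic tensor
\[
g'=g+\frac{2}{(m+2)(m+4)}\,(\Ric+2g).
\]
By Lemma~\ref{ricci}, the endomorphism associated to $\Ric+2g$ has square zero on $V$, hence on $U$. So $g'$ is everywhere nondegenerate. By the same lemma, $g'=dw^2/w^2-w^2du\,dv$ on $V$, which is the expression of $\gads$ found in Section~\ref{sec.examples}. By analyticity, $g'$ is a Lorentz metric of curvature $-1$ on $U$. The chart $(w,u,v)$ therefore extends to an analytic local isometry
\[
\Phi:(U,g')\to(SL(2,\RR),\gads).
\]

On $V$, the map $\Phi$ pulls the matrix entry $w$ back to our function $w$, and
\[
w\,(g-g')=\eps\,w^{m+1}\,\Phi^*\theta^2 .
\]
Both identities persist on $U$ by analyticity. At $p$ the left side vanishes and $\Phi^*\theta$ does not, so $m\neq-1$. Thus $m\geq0$ and $g=\Phi^*g_{m,\eps}$ on $U$. The metric $g_{0,\eps}$ is left-invariant, hence locally homogeneous, so in fact $m\geq1$.

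Finally, $\Phi(p)$ lies in $\{w=0\}$. By Lemma~\ref{orbits}, an isometry of $g_{m,\eps}$ takes it to the identity matrix, which is the origin of the coordinates $(r,s,t)$.
\end{proof}

\begin{thebibliography}{BHR09}

\bibitem[Amo79]{Amo}
A.~M. Amores, \emph{Vector fields of a finite type $G$-structure}, J. Differential Geom. \textbf{14} (1979), 1--6.

\bibitem[BHR09]{BHR}
M.~Blau, J.~Hartong and B.~Rollier, \emph{Geometry of Schr\"odinger space-times, global coordinates, and harmonic trapping}, J. High Energy Phys. (2009), no.~7, 027; arXiv:0904.3304.

\bibitem[CK09]{CK}
G.~Calvaruso and O.~Kowalski, \emph{On the Ricci operator of locally homogeneous Lorentzian $3$-manifolds}, Cent. Eur. J. Math. \textbf{7} (2009), 124--139.

\bibitem[DG13]{DG}
S.~Dumitrescu and A.~Guillot, \emph{Quasihomogeneous analytic affine connections on surfaces}, J. Topol. Anal. \textbf{5} (2013), 491--532.

\bibitem[DM15]{DM}
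S.~Dumitrescu and K.~Melnick, \emph{Quasihomogeneous three-dimensional real analytic Lorentz metrics do not exist}, Geom. Dedicata \textbf{179} (2015), 229--253; arXiv:1406.2302. Statement numbers refer to the arXiv version.

\bibitem[Dum08]{Dum}
S.~Dumitrescu, \emph{Dynamique du pseudo-groupe des isom\'etries locales sur une vari\'et\'e lorentzienne analytique de dimension $3$}, Ergodic Theory Dynam. Systems \textbf{28} (2008), 1091--1116; arXiv:math/0605434.

\bibitem[Fra18]{Fra}
C.~Frances, \emph{Variations on Gromov's open-dense orbit theorem}, Bull. Soc. Math. France \textbf{146} (2018), 713--744.

\bibitem[Gro88]{Gro}
M.~Gromov, \emph{Rigid transformations groups}, G\'eom\'etrie diff\'erentielle (Paris, 1986), Travaux en Cours 33, Hermann, Paris, 1988, 65--139.

\bibitem[LR13]{LR}
Y.~Lei and S.~F. Ross, \emph{Extending the nonsingular hyperscaling violating spacetimes}, arXiv:1310.5878.

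\bibitem[Mil76]{Mil}
J.~Milnor, \emph{Curvatures of left invariant metrics on Lie groups}, Adv. Math. \textbf{21} (1976), 293--329.

\bibitem[Nom60]{Nom}
K.~Nomizu, \emph{On local and global existence of Killing vector fields}, Ann. of Math. (2) \textbf{72} (1960), 105--120.

\bibitem[Wol67]{Wolf}
J.~A. Wolf, \emph{Spaces of constant curvature}, McGraw-Hill, New York, 1967.

\end{thebibliography}

\end{document}
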